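# Quantization of Poisson brackets across arbitrary singularities, and a Poisson field with no quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donin proved that locally free nonsingular Poisson brackets can be quantized. We remove the nonsingularity hypothesis, and we allow local freeness to fail wherever the bracket vanishes to sufficiently high order. In particular, every finitely generated algebra of characteristic zero has an integer $N$ such that all Poisson brackets vanishing to order $N$ on its singular locus are quantizable. We show that no single $N$ works for all isolated singularities of dimension five. We also construct a Poisson bracket on a polynomial ring in countably many variables that has no quantization, even on the field of fractions.

## 1. Known results and new results

Throughout, $k$ is a field of characteristic zero. A *quantization* of a Poisson $k$-algebra $A$ is an associative product on $A[[\hbar]]$,
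$$f*g=fg+\sum_{j\ge1}\hbar^jC_j(f,g),\qquad C_1(f,g)-C_1(g,f)=\{f,g\},$$
with $k$-bilinear $C_j$. In our existence results the $C_j$ are bidifferential and $C_1=\frac12\{\,,\}$. Our non-existence results assume neither property.

Let $E\subset\operatorname{Der}_kA$ be the $A$-module generated by the derivations $X_f=\{f,\cdot\}$. Donin [Do] calls the bracket *locally free* if $E$ is locally free of finite rank. He calls it *nonsingular* if the natural injection $E\to E^*$ is bijective. His main theorem quantizes brackets with both properties, under cohomological vanishing assumptions when $A$ is a sheaf. He deduces that Poisson fields of finite transcendence degree are quantizable. His abstract asserts this for all fields of characteristic zero.

The strongest later results that I know are the following.

* Every bracket is quantizable on smooth manifolds and smooth affine varieties (Kontsevich [K1, K2], Yekutieli [Y]), on affine local complete intersections (Pridham [P]), and on affine toric varieties (Filip [F]).
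* Formality holds for locally free Lie algebroids of finite rank (Calaque [C], Calaque–Van den Bergh [CV1, CV2]).
* Some finite-dimensional non-reduced Poisson algebras are not quantizable (Mathieu [M]).
* Polynomial Poisson algebras are quantizable modulo $\hbar^4$ (Penkava–Vanhaecke [PV]). Universal formulas to all orders must contain oriented cycles, which can diverge in infinite dimension (Dito [Di], Willwacher [W]). This excludes universal formulas, not individual quantizations. Shoikhet [S] expected non-quantizable infinite-dimensional brackets to exist.

Our existence theorem puts no restriction on the singularities.

**Theorem A.** *Let $A$ be a commutative $k$-algebra and $L\subset\operatorname{Der}_kA$ a finitely generated submodule closed under commutators. Let $J$ be an ideal such that $L$ is locally free outside $V(J)$. Assume that $A$ is Noetherian or that $J=A$. Then there is $N=N(A,L,J)$ such that every Poisson bracket given by a finite sum*
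$$\{f,g\}=\sum_i a_i\bigl(\xi_i(f)\eta_i(g)-\eta_i(f)\xi_i(g)\bigr),\qquad a_i\in J^N,\quad \xi_i,\eta_i\in L,$$
*is quantizable.*

**Corollary 1.** *Every locally free Poisson bracket on a commutative $k$-algebra is quantizable, whether or not it is nonsingular. The same holds for a sheaf of algebras $\mathcal O$, provided $H^2(\mathcal O)=0$ and $H^1$ vanishes on locally free $\mathcal O$-modules of finite rank.*

**Corollary 2.** *Let $A$ be any finitely generated commutative $k$-algebra, and let $J$ define its non-smooth locus. There is $N$ such that every Poisson bracket with $\{A,A\}\subset J^N$ is quantizable.*

For example, on any normal affine surface the Poisson brackets form a vector space, and a subspace of finite codimension consists of quantizable brackets.

The next two theorems show that $N$ must depend on $A$, and that finite rank cannot be dropped.

**Theorem B.** *For every $N\geq 0$ there is a finitely generated five-dimensional domain with exactly one singular point $\mathfrak m$, carrying a non-quantizable Poisson bracket with values in $\mathfrak m^N$.*

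**Theorem C.** *There is a Poisson bracket on $k[t_1,t_2,\dots]$ such that neither this ring nor the field $k(t_1,t_2,\dots)$ has a quantization, even modulo $\hbar^5$.*

Theorem C disproves the assertion about arbitrary fields and gives an example of the kind Shoikhet expected. The transcendence degree is minimal by [Do], and the order in $\hbar$ is minimal by [PV].

The case $J=A$ of Theorem A is a direct consequence of [CV1], and Corollary 1 needs only a short additional argument. The principal new results, to my knowledge, are Theorem A for $J\ne A$, Corollary 2, and Theorems B and C. Corollary 2 covers singularities excluded from [P] and [F]. It does not subsume those theorems, which need no vanishing condition.

We use one standard fact about localization. In a deformation of $A$ over $k[\hbar]/\hbar^j$, inner derivations are nilpotent. Hence the preimage of a multiplicative set $S\subset A$ is an Ore set, and localizing gives a flat deformation of $S^{-1}A$. Deformations therefore extend to fraction fields and to sheaves on $\operatorname{Spec}A$ (compare [Ka]).

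## 2. Quantization relative to an ideal

Let $(Y,\mathcal O)$ be a space with a sheaf of commutative $k$-algebras. Let $\mathcal L$ be a Lie algebroid on it, locally free of finite rank. Treating open and closed pieces separately, we may assume that the rank $d$ is constant. The enveloping algebra $\mathcal U$ satisfies $\operatorname{gr}\mathcal U=S\mathcal L$.

Polyvector fields and polydifferential operators form sheaves of dg Lie algebras
$$\mathcal T^p=\Lambda^{p+1}\mathcal L,\qquad \mathcal D^p=\mathcal U^{\otimes_{\mathcal O}(p+1)}\qquad(p\ge-1).$$
A Maurer–Cartan element of $\hbar\Gamma(\mathcal D^1)[[\hbar]]$ defines an associative deformation of $\mathcal O$. The Hochschild–Kostant–Rosenberg (HKR) map $\mathcal T\to\mathcal D$ is a map of complexes of $\mathcal O$-modules. Locally it is the inclusion of a direct summand with contractible complement.

**Formality theorem** ([CV1, Theorem 7.4.1]; see also [CV2, Theorem 1.1]). *On any such ringed space, $\mathcal T$ and $\mathcal D$ are connected by a zigzag of quasi-isomorphisms of sheaves of dg Lie algebras, inducing the HKR isomorphism on cohomology sheaves.*

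We also need the usual lifting lemma of deformation theory.

**Lemma 3.** *Let $\phi:\mathfrak a\to\mathfrak a'$ be a dg Lie morphism that is surjective on $H^1$ and injective on $H^2$. Every Maurer–Cartan element $y\in\hbar\mathfrak a'[[\hbar]]$ is gauge equivalent to the image of one in $\hbar\mathfrak a[[\hbar]]$.*

*Proof.* Suppose that $x$ is Maurer–Cartan modulo $\hbar^n$ and $y\equiv\phi(x)+\hbar^nw$ modulo $\hbar^{n+1}$. The coefficient $o$ of $\hbar^n$ in $dx+\frac12[x,x]$ is a cocycle, and $\phi(o)=-dw$. By injectivity we can correct $x$ in order $n$ so that $o=0$. Then $w$ is a cocycle, so $w=\phi(z)+du$ with $dz=0$. Add $\hbar^nz$ to $x$, and remove $du$ by a gauge transformation of order $n$. Start with $n=1$, $x=0$, and pass to the limit. ∎

**Proposition 4.** *Let $\mathcal I\subset\mathcal O$ be an $\mathcal L$-stable ideal, and let $r\in\Gamma(\mathcal I\Lambda^2\mathcal L)$ satisfy $[r,r]=0$. Assume one of the following:*

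1. *$H^1(\mathcal I\mathcal L)=H^1(\mathcal I\mathcal U)=H^2(\mathcal I)=0$;*
2. *$\mathcal I=\mathcal O$, $H^2(\mathcal O)=0$, and $H^1$ vanishes on locally free modules of finite rank.*

*Then the bracket defined by $r$ has a quantization with $C_1=\frac12\{\,,\}$ and all $C_j\in\Gamma(\mathcal I\mathcal D^1)$.*

*Proof.* **Relative formality.** Let $\mathbb S$ be the two-point Sierpiński space. A sheaf on $Y\times\mathbb S$ is the same as a morphism of sheaves on $Y$. Give this space the structure sheaf $\mathcal O\to\mathcal O/\mathcal I$. Since $\mathcal I$ is stable, $\mathcal L\to\mathcal L/\mathcal I\mathcal L$ is a locally free Lie algebroid of rank $d$ on it. The formality theorem thus connects the two arrows
$$\mathcal T\to\mathcal T/\mathcal I\mathcal T,\qquad \mathcal D\to\mathcal D/\mathcal I\mathcal D$$
by quasi-isomorphisms of arrows.

The homotopy fibre of an arrow $\phi:\mathfrak a\to\mathfrak a'$ is the dg Lie algebra
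$$\{(a,b)\in\mathfrak a\times\mathfrak a'[s,ds]: b(0)=0,\ b(1)=\phi(a)\}.$$
This construction preserves quasi-isomorphisms, and it is quasi-isomorphic to $\ker\phi$ when $\phi$ is surjective. We obtain a zigzag between $\mathcal I\mathcal T$ and $\mathcal I\mathcal D$. By naturality of the projection to $\mathfrak a$, it induces HKR on cohomology sheaves.

Now apply $R\Gamma$, realized on dg Lie algebras as the Thom–Sullivan totalization of the Godement resolution. By Lemma 3, $\hbar r$ passes along the zigzag to a Maurer–Cartan element of $\hbar R\Gamma(\mathcal I\mathcal D)[[\hbar]]$. Its first coefficient induces the section $\operatorname{HKR}(r)$ of $\mathcal H^1(\mathcal I\mathcal D)$.

**Descent.** We claim that the cone of $\Gamma(\mathcal I\mathcal D)\to R\Gamma(\mathcal I\mathcal D)$ has $H^1=0$. Its cohomology is computed by a spectral sequence with terms $H^q(\mathcal I\mathcal D^p)$, where $q\ge1$ and $p\ge-1$. In total degree one these are $H^1(\mathcal I\mathcal U)$ and $H^2(\mathcal I)$. This settles case 1.

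In case 2, let $\mathcal D_n$ be the sum of $\mathcal T$ and the operators of total order at most $n$, with $\mathcal D_{-1}=\mathcal T$. Its terms are locally free of finite rank. The quotient $\mathcal D_n/\mathcal D_{n-1}$ is associated with an exact complex of $GL_d$-representations, so it is contractible. By hypothesis the extension splits in each degree, and therefore it splits as an extension of complexes. Thus $\mathcal D$ is globally the sum of $\mathcal T$ and a contractible complex. The group in question is then $H^1(\mathcal L)\oplus H^2(\mathcal O)=0$.

Lemma 3 now gives a Maurer–Cartan element $\sum\hbar^jC_j$ with coefficients in $\Gamma(\mathcal I\mathcal D^1)$. The difference $C_1-\operatorname{HKR}(r)$ is locally exact in $\mathcal I\mathcal D$, and its local primitives differ by sections of $\mathcal I\mathcal L$. Since $H^1(\mathcal I\mathcal L)=0$, a global gauge transformation removes it. Rescaling $\hbar$ gives the stated normalization. ∎

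## 3. Proof of Theorem A and its corollaries

If $L\subset\operatorname{Der}A$ is finitely generated projective, then $\Lambda^3L$ embeds in the triderivations of $A$. Indeed, evaluation embeds $L$ in $\prod_{f\in A}A$, and tensoring with $L$ preserves injections and products. So an element $r\in\Lambda^2L$ that defines a Poisson bracket satisfies $[r,r]=0$. When $J=A$, Theorem A follows from Proposition 4(1) on $\operatorname{Spec}A$, with $\mathcal I=\mathcal O$.

Now let $A$ be Noetherian. We make $L$ locally free by a blow-up of Fitting ideals, as in Raynaud–Gruson [RG], and quantize relative to a power of the exceptional ideal.

**An invariant centre.** Let $\Phi_d$ be the $d$-th Fitting ideal of $L$, with $\Phi_{-1}=0$. Put
$$\mathfrak b_d=\Phi_d\cdot\operatorname{Ann}(\Phi_{d-1}),\qquad \mathfrak b=\sum_{d\geq 0}\mathfrak b_d.$$
The module $L$ is free of rank $d$ at a prime exactly when that prime does not contain $\mathfrak b_d$. Hence $\mathfrak b$ contains a power of $J$, and it suffices to treat $J=\mathfrak b$.

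Every $\xi\in L$ preserves $\mathfrak b$. To see this, take $\epsilon^2=0$. The bijection $1+\epsilon[\xi,\cdot]$ of $L[\epsilon]$ is semilinear over the automorphism $1+\epsilon\xi$ of $A[\epsilon]$. This automorphism therefore preserves the Fitting ideals, so $\xi\Phi_d\subset\Phi_d$. Annihilators, products and sums of stable ideals are stable.

**The blow-up.** Let $Y$ be the blow-up of $\mathfrak b$, and let $\mathcal J=\mathfrak b\mathcal O_Y$. This ideal is invertible and relatively ample. The scheme $Y$ is covered by the spectra of the rings
$$B=A[\mathfrak b/b]\subset A_b,\qquad b\in\mathfrak b_d.$$
These rings are $L$-stable. Since $A$ is Noetherian, its $b$-power torsion is bounded, so $L_b$ embeds in $\operatorname{Der}A_b$. The images of $B\otimes_AL$ in $L_b$ therefore glue to a Lie algebroid $\mathcal L$ on $Y$. It preserves $\mathcal J$ and is generated by finitely many global sections.

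We check that $\mathcal L$ is locally free of rank $d$ on this chart. For $d'\neq d$, the ideal $\mathfrak b_{d'}$ vanishes in $A_b$. So $\mathfrak b_dB=bB$, and its factor $\Phi_dB$ is invertible. Locally on $\operatorname{Spec}B$, one minor $\Delta$ of a presentation matrix of $L$ generates $\Phi_dB$. By Cramer's rule, $d$ of the generators span $B\otimes L$ modulo $\Delta$-torsion, so they span $\mathcal L$. They are independent because they become a basis after inverting $b$.

**Choice of $N$.** For all large $N$,
$$\mathfrak b^N\xrightarrow{\ \sim\ }\Gamma(Y,\mathcal J^N),\qquad H^i(Y,\mathcal J^N\otimes S^j\mathcal L)=0\quad(i>0,\ j\ge0).\tag{1}$$
The first statement is Serre's theorem for the Rees algebra. For the second, global generation makes $\operatorname{Spec}_YS\mathcal L$ a closed subscheme of some $Y\times\mathbb A^s$. It is thus projective over $A[u_1,\dots,u_s]$, and the pullback of $\mathcal J$ is ample. Serre vanishing on this one scheme treats all $j$ at once.

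Fix such an $N$. Since $\operatorname{gr}\mathcal U=S\mathcal L$ and cohomology on $Y$ commutes with direct limits, hypothesis 1 of Proposition 4 holds for $\mathcal I=\mathcal J^N$.

**Return to $A$.** A bracket as in Theorem A gives a section $r\in\Gamma(\mathcal J^N\Lambda^2\mathcal L)$. We have $[r,r]=0$, because on each chart $\Lambda^3\mathcal L$ embeds in $\Lambda^3L_b$. Proposition 4 gives bidifferential operators $C_j$ on $Y$ with values in $\mathcal J^N$.

For $f,g\in A$, use (1) to regard $C_j(f,g)$ as an element of $\mathfrak b^N\subset A$. Every coefficient of the associator of the resulting product lies in $\mathfrak b^N$ and vanishes on $Y$. By (1) it is zero. The same injectivity shows that the $C_j$ are bidifferential on $A$ and that $C_1=\frac12\{\,,\}$. This proves Theorem A. ∎

**Proof of Corollary 1.** Put $L=E^*$. By $\theta\mapsto(f\mapsto\theta(X_f))$, identify $L$ with the derivations $\theta$ such that
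$$\sum a_iX_{f_i}=0\quad\Longrightarrow\quad\sum a_i\theta(f_i)=0.$$
Donin's map $\phi:E\to E^*$ becomes the inclusion $E\subset L$. The form $(X_f,X_g)\mapsto\{f,g\}$ is an element $r\in\Lambda^2L$ defining the bracket. It remains to show that $L$ is closed under commutators.

Given a relation $\sum a_iX_{f_i}=0$, put $w=\sum X_{a_i}\wedge X_{f_i}\in\Lambda^2E$. For $\theta,\theta'\in L$, differentiating the relations $\sum a_i\theta(f_i)=\sum a_i\theta'(f_i)=0$ gives
$$\sum a_i[\theta,\theta'](f_i)=-w(\theta,\theta').$$
The left side vanishes for $\theta=X_g$ and $\theta'=X_h$, since $[X_g,X_h]=X_{\{g,h\}}\in L$. Hence $(\Lambda^2\phi)w=0$. The map $\Lambda^2\phi$ is injective because $\phi$ is an injection of flat modules and $2$ is invertible. So $w=0$, and $[\theta,\theta']\in L$ for all $\theta,\theta'\in L$.

Apply Theorem A with $J=A$. For sheaves, the same argument works locally, and Proposition 4(2) applies. ∎

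**Proof of Corollary 2.** Take $L=\operatorname{Der}A$ and $W=\operatorname{Hom}_A(\Lambda^2\Omega_A,A)$. Evaluation on pairs of algebra generators embeds $W$ in some $A^s$. By Artin–Rees there is $c$ with $W\cap J^nA^s\subset J^{n-c}W$ for all $n\geq c$. The map $\Lambda^2L\to W$ is an isomorphism on the smooth locus, so some $J^e$ kills its cokernel. A bracket with values in $J^{N+c+e}$ therefore comes from $J^N\Lambda^2L$, and Theorem A applies. ∎

## 4. Proof of Theorem B

Let $P=k[t,z_1,\dots,z_4]$. Let $\{\,,\}_0$ be the standard bracket with $t$ central and $\{z_1,z_2\}_0=\{z_3,z_4\}_0=1$. Define
$$A=\{f\in P:\text{ the part of $f$ linear in $z$ is divisible by }t^{4N+1}\},\qquad\{\,,\}=t^N\{\,,\}_0.$$
The subalgebra $A$ is closed under $\{\,,\}_0$ and contains the ideal $(t^{4N+1})+(z)^2$ of $P$. So it is finitely generated, with normalization $P\neq A$. Its only singular point is $\mathfrak m=A\cap(t,z)$, and the complement of that point is $\mathbb A^5\setminus0$. Also $\{A,A\}\subset t^NA\subset\mathfrak m^N$.

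Suppose $A_\hbar$ is a quantization. Localize each $A_\hbar/\hbar^j$ and take sections over $\mathbb A^5\setminus0$. On this open set $H^0(\mathcal O)=P$ and $H^1(\mathcal O)=0$. The inverse limit is therefore a quantization $P_\hbar$ of $(P,t^N\{\,,\}_0)$ containing $A_\hbar$. The $A_\hbar$-bimodule $M=P_\hbar/A_\hbar$ has no $\hbar$-torsion, and
$$M/\hbar M=P/A=R\otimes V,\qquad R=k[t]/(t^{4N+1}),\quad V=\langle z_1,\dots,z_4\rangle.$$
The algebra $A$ acts on this quotient by scalars from $R$.

Suppose the reduction $\bar u$ of $u\in A_\hbar$ annihilates $P/A$. Divide left and right multiplication by $u$ on $M$ by $\hbar$, and reduce modulo $\hbar$. This gives operators $\lambda(u)$ and $\rho(u)$ on $R\otimes V$. Since left and right multiplications commute, these operators are $R$-linear, and
$$[\lambda(u),\rho(u')]=0,\qquad\lambda(u)-\rho(u)=t^N\operatorname{ad}\bar u_2\in R\otimes\mathfrak{sp}(V).\tag{2}$$
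Here $\bar u_2$ is the part quadratic in $z$, and $\operatorname{ad}e=\{e,\cdot\}_0$. Changing the lift of $\bar u$ changes $\lambda(u)$ and $\rho(u)$ by scalars.

Choose lifts, linearly, of the quadrics $e\in S^2V\cong\mathfrak{sp}(V)$. By (2),
$$[\lambda(e),\lambda(e')]=t^N[\lambda(e),\operatorname{ad}e'].$$
The commutator in $A_\hbar$ shows that the left side equals $t^N\lambda(\{e,e'\}_0)$ modulo scalars. Hence over $R'=k[t]/(t^{3N+1})$ the traceless part of $\lambda$ is $\mathfrak{sp}(V)$-equivariant. The adjoint representation occurs once in $\mathfrak{sl}(V)$. So, over $R'$ and modulo scalars,
$$\lambda(e)\equiv c\operatorname{ad}e,\qquad\rho(e)\equiv c'\operatorname{ad}e,\qquad c,c'\in R',\quad c-c'=t^N.$$

Take $e_1=z_1^2$, $e_2=z_2^2$ and $e_3=z_1z_2$. Their lifts satisfy $e_1*e_2-e_3*e_3=\hbar w$ for some $w\in A_\hbar$. The left side sends $M$ into $\hbar^2M$. So $\bar w$ annihilates $P/A$, and
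$$\lambda(w)=\lambda(e_1)\lambda(e_2)-\lambda(e_3)^2.$$
The functional $\tau(\Psi)=\Psi_{11}+\Psi_{22}-\Psi_{33}-\Psi_{44}$ kills scalars and $\mathfrak{sp}(V)$. Since
$$\operatorname{ad}e_1\operatorname{ad}e_2-(\operatorname{ad}e_3)^2=\operatorname{diag}(-5,-1,0,0),$$
we get $\tau(\lambda(w))=-6c^2$ in $R'$.

By (2), $c\rho(w)$ commutes with $\mathfrak{sp}(V)$, so it is scalar. By (2) again, $\tau(c\lambda(w))=0$. Thus $c^3=0$. Exchanging left and right gives $c'^3=0$. Both $c$ and $c'$ are therefore divisible by $t^{N+1}$, contradicting $c-c'=t^N$. ∎

## 5. Proof of Theorem C

We let one Lie algebra of Hamiltonian vector fields act on infinitely many planes, whose brackets are scaled differently. The obstruction is the cubic term of the Moyal bracket, as in the Groenewold–van Hove theorem. The work lies in showing that no rational correction can absorb it.

### 5.1. A lemma on the plane

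On $k[p,q]$ put $\{a,b\}_0=a_pb_q-a_qb_p$ and $X_a=\{a,\cdot\}_0$. Let $\mathfrak n_j$ be the space of homogeneous polynomials of degree $j+2$. Its elements have *weight* $j$.

The Lie algebra $\mathfrak n=\bigoplus_{j\ge1}\mathfrak n_j$ is generated by $\mathfrak n_1$, because $\{p^3,f\}_0=3p^2f_q$ and $\{q^3,f\}_0=-3q^2f_p$.

The Moyal commutator divided by $\hbar$ is $\{a,b\}_0+\hbar^2\mu(a,b)+\cdots$, where
$$\mu(a,b)=\tfrac1{24}\left(a_{ppp}b_{qqq}-3a_{ppq}b_{pqq}+3a_{pqq}b_{ppq}-a_{qqq}b_{ppp}\right).$$
Put $\Omega(a,b)=X_{\mu(a,b)}$.

**Lemma 5.** *There is an integer $\ell\geq2$ such that the following hold for every field $C\supset k$. Write $T=\operatorname{Der}_CC(p,q)$.*

*(a) If $Z\in T$ commutes with $X_a$ for all $a\in\mathfrak n_1$, then $Z=0$.*

*(b) Let $s\in C$, and let $U:\mathfrak n_{\le\ell}\to T$ be linear. Suppose*
$$[X_a,U_b]-[X_b,U_a]-U_{\{a,b\}_0}=s\,\Omega(a,b)\tag{3}$$
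*for all homogeneous $a,b$ of total weight at most $\ell$. Then $s=0$, and $U_a=[X_a,Z]$ for some $Z\in T$.*

*Proof.* Let $\mathbb F=C(p,q)$. In $\mathbb F[P,Q]$, let $\mathfrak m_0$ and $\mathfrak m$ be the ideals of the origin and of the point $v=(p,q)$. Identify $\mathbb F\otimes\mathfrak n$ with $\mathfrak m_0^3$. Extend $X$, $U$, $\Omega$ and the bracket $\mathbb F$-linearly.

The kernel $\mathfrak h$ of $X:\mathbb F\otimes\mathfrak n\to T$ is the Lie subalgebra of elements with a critical point at $v$. For $\xi=\sum f_i\otimes a_i\in\mathfrak h$, the operator
$$\rho(\xi)Z=\sum f_i[X_{a_i},Z]$$
is $\mathbb F$-linear. It is minus the Jacobian at $v$ of the Hamiltonian field of $\xi$.

Put $y=P-p$, $z=Q-q$ and $I=(\mathfrak m_0\mathfrak m)^5$. Then
$$\mathfrak h/I^2=\mathfrak m_0^3/\mathfrak m_0^{10}\ \times\ (\mathbb F+\mathfrak m^2)/\mathfrak m^{10}.$$
Fix $h\in\mathfrak h$, defined over $k(p,q)$, with image $(0,yz)$. The eigenvalues of $\rho(h)$ are $\pm1$. In (a), $Z$ commutes with all of $\mathfrak n$, so $\rho(h)Z=0$ and $Z=0$.

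For (b), subtract the cochain $a\mapsto[X_a,\rho(h)^{-1}U_h]$, so that $U_h=0$. Equation (3) gives
$$\rho(\xi)U_\eta-\rho(\eta)U_\xi-U_{\{\xi,\eta\}_0}=s\,\Omega(\xi,\eta)\qquad(\xi,\eta\in\mathfrak h)\tag{4}$$
within the weight bound. The value $\Omega(\xi,\eta)$ depends only on derivatives of orders three and four at $v$.

*First suppose that (4) holds with no weight bound.* Then $U$ kills $\{I,I\}_0$. We claim that $I^2\subset\{I,I\}_0$. The identity
$$\{f,gQ\}_0-\{fQ,g\}_0=\partial_P(fg)$$
shows that $\partial_P(I^2)\subset\{I,I\}_0$. Given an element of $I^2$, choose a $P$-antiderivative $G$. Subtract a polynomial in $Q$ that agrees with $G(0,Q)$ modulo $Q^{10}$ and with $G(p,Q)$ modulo $(Q-q)^{10}$. The new antiderivative lies in $I^2$, which proves the claim.

Thus $U|_{\mathfrak h}$ factors through $\mathfrak h/I^2$. The quadratic forms in $y,z$ form a subalgebra $\mathfrak s\cong\mathfrak{sl}_2$ of the second factor, and $\Omega(\mathfrak s,\cdot)=0$. By (4), $U$ intertwines $\operatorname{ad}h$ and $\rho(h)$. The eigenvalues of $\operatorname{ad}h$ on $\mathfrak s$ are $0,\pm2$, so $U|_{\mathfrak s}=0$.

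By (4) again, $U$ is $\mathfrak s$-equivariant. Its target is the two-dimensional irreducible module, which does not occur in $\mathfrak h/I^2$. Hence $U|_{\mathfrak h}=0$. Since $\Omega(y^3,z^4)\ne0$, also $s=0$.

*Now we choose $\ell$.* The equations (4) and $U_h=0$ form a homogeneous linear system over $k(p,q)$. The unknowns are $s$ and the components of $U$ on a basis of $\mathfrak h$, and each equation involves finitely many of them. We have shown that the only solution is zero. So each unknown is a finite linear combination of the equations.

Choose $d$ with $h\in\mathbb F\otimes\mathfrak n_{\le d}$. There is then $\ell>d$, independent of $C$, such that the equations within weight $\ell$ force $s=0$ and $U=0$ on $\mathfrak h\cap(\mathbb F\otimes\mathfrak n_{\le d+1})$.

The fields $X_b$ with $b\in\mathfrak n_1$ span $T$. So $U_a=\Psi X_a$ on $\mathfrak n_{\le d+1}$, for some $\Psi\in\operatorname{End}_{\mathbb F}T$. Write $h=\sum f_i\otimes a_i$. Multiply (3) for $(a_i,b)$ by $f_i$ and sum. Using $X_h=0$, we obtain
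$$\rho(h)\Psi X_b+\Psi\rho(h)X_b-\Psi\rho(h)X_b=0\qquad(b\in\mathfrak n_1).$$
Hence $\Psi=0$. Thus $U$ vanishes on $\mathfrak n_1$, and by (3) it vanishes on $\mathfrak n_{\le\ell}$. ∎

### 5.2. The example

Fix $\ell$ as in Lemma 5. Call a pair of homogeneous elements *short* if its total weight is at most $\ell$. Let $\mathfrak g$ be the Lie algebra generated by the vector space $\mathfrak n_{\le\ell}$, with relations $[a,b]=\{a,b\}_0$ for short pairs.

This Lie algebra is graded, finitely presented and generated by $\mathfrak g_1$. The map $\mathfrak g\to\mathfrak n$ is bijective in weights at most $\ell$, and it defines $X_a$ for all $a\in\mathfrak g$.

On the polynomial ring $S(\mathfrak g)\otimes k[p_1,q_1,p_2,q_2,\dots]$, write $x_a$ for $a\in\mathfrak g$ and set
$$\boxed{\ \{x_a,x_b\}=x_{[a,b]},\qquad\{x_a,f(p_n,q_n)\}=(X_af)(p_n,q_n),\qquad\{p_n,q_n\}=n.\ }$$
Coordinates of different planes commute. This is a Poisson bracket because $\mathfrak g$ acts on each plane by Poisson derivations. Let $K$ be the fraction field. By localization, it suffices to prove that $K$ has no quantization modulo $\hbar^5$.

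The *variables* are the $p_n$, the $q_n$, and the $x_e$ for $e$ in a homogeneous basis of $\mathfrak g$. Let $F_N\subset K$ be the subfield generated by all the $x_e$ and the first $N$ planes. The derivations $D_a=\{x_a,\cdot\}$ preserve each $F_N$ and commute with permutations of the planes.

Put $B_n=k[p_n,q_n]$ and
$$T_n=\operatorname{Der}(B_n,K)=K\partial_{p_n}\oplus K\partial_{q_n}.$$
This is a $\mathfrak g$-submodule of $\operatorname{Hom}_k(B_n,K)$ for the action $a\cdot Z=D_aZ-ZX_a$. We write $\delta$ for the Chevalley–Eilenberg differential.

For fixed $n$, let $\deg$ denote degree in $(p_n,q_n)$: the degree of the numerator minus that of the denominator. Give $\partial_{p_n}$ and $\partial_{q_n}$ degree $-1$. The degree of a cochain $U:\mathfrak g_{\le\ell}\to T_n$ is the maximum of $\deg U_a-\operatorname{wt}a$ over homogeneous $a$. Define the degree of a 2-cochain in the same way, using short pairs. Then $\Omega$ is homogeneous of degree $-4$.

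**Lemma 6.** *(a) For $Z\in T_n$, we have $\max_{a\in\mathfrak g_1}\deg(a\cdot Z)=\deg Z+1$.*

*(b) Let $\eta:\mathfrak g\to T_n$ be a cocycle. Its coefficients lie in some $F_{N'}$ with $N'\geq n$. For every $M$ there is $Z\in T_n$, with coefficients in the same $F_{N'}$, such that $\deg(\eta_a+a\cdot Z)\le\operatorname{wt}a-M$ for all homogeneous $a$.*

*(c) If $s\in k$ and $\deg(\delta U-s\Omega)<-4$, then $s=0$.*

*Proof.* Write $K=C(p_n,q_n)$, where $C$ is generated by the other variables. The derivation $D_a$ is the sum of $X_a$, acting on the $n$-th plane, and a derivation of $C$. The latter does not raise degree. Since all weights are positive, the action on leading homogeneous parts is $Z\mapsto[X_a,Z]$. Part (a) follows from Lemma 5(a).

Suppose $\deg\delta U<\deg U=d$. The leading part of $U$ satisfies (3) with $s=0$. By Lemma 5 it equals $a\mapsto[X_a,Z]$ for some $Z$ of degree $d$. Hence $\deg(U-\delta Z)<d$.

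In (b), $N'$ exists because $\mathfrak g$ is finitely generated. Repeat the reduction inside $F_{N'}$ until the degree is at most $-M$. The cocycle identity extends the bound from $\mathfrak g_1$ to all of $\mathfrak g$.

In (c), reduce until $\deg U\le-4$. The part of degree $-4$ then satisfies (3), so $s=0$. ∎

### 5.3. Equations imposed by a quantization

Suppose $*$ is a quantization of $K$ modulo $\hbar^5$. Symmetric Hochschild 2-cocycles of polynomial rings and rational function fields are coboundaries, since their commutative square-zero extensions split. So we may assume $C_1=\frac12\{\,,\}$. Modulo $\hbar^3$, write
$$f\circ g=\tfrac12(f*g+g*f)=fg+\hbar^2m(f,g),$$
$$[f,g]=\hbar^{-1}(f*g-g*f)=\{f,g\}+\hbar\beta(f,g)+\hbar^2\gamma(f,g).$$
Associativity implies that, modulo $\hbar^3$, the bracket $[\,,]$ satisfies the Jacobi identity and acts by derivations of $\circ$. In particular, $\beta$ is a biderivation. The associator of $\circ$ gives
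$$m(fg,h)+m(f,g)h-m(f,gh)-f\,m(g,h)=\tfrac14\{g,\{f,h\}\}.\tag{5}$$

We use only these properties. They survive conjugation by $\exp(\hbar Z)$, for any derivation $Z$ of $K$. Such a *gauge change* fixes $m$ and adds
$$\{Zf,g\}+\{f,Zg\}-Z\{f,g\}$$
to $\beta(f,g)$.

Put $c(a,b)=\beta(x_a,x_b)$ and $c'(a,b)=\gamma(x_a,x_b)$. Write $[x_a,\cdot]=D_a+\hbar E_a+\hbar^2G_a$. For $u\in K$, define elements of $T_n$ by
$$Y^n(u)=\beta(u,\cdot)|_{B_n},\qquad H^n(u)=\{u,\cdot\}|_{B_n}.$$
Both are derivations in $u$. We omit $n$ when it is fixed.

The Jacobi identity in order $\hbar$ gives
$$a\cdot Y(x_b)-b\cdot Y(x_a)-Y(x_{[a,b]})=H(c(a,b)),\tag{6}$$
$$a\cdot Y(y)-Y(D_ay)-\{y,Y(x_a)\}=H(\beta(x_a,y)).\tag{7}$$
In (7), $y$ is a coordinate of a plane other than the $n$-th, and $\{y,\cdot\}$ acts on coefficients. In order $\hbar^2$ the Jacobi identity gives $\delta G+\Theta=0$ on $B_n$, where
$$\Theta(a,b)=E_aY(x_b)-E_bY(x_a)-Y(c(a,b))-H(c'(a,b))\in T_n.\tag{8}$$
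Here $E_a$ also acts on coefficients.

We now replace $G_a$ by a derivation. For a linear map $Q:B_n\to K$, put $\partial Q(f,g)=Q(fg)-fQ(g)-gQ(f)$. Let $m_0$ be the second-order term of the standard Moyal product. By (5), $m-n^2m_0$ is a symmetric cocycle on $B_n$, so it equals $\partial Q$ for some $Q$.

The Leibniz rules for $*$ and for the Moyal product give $\partial G_a=-a\cdot m$ and $\partial\mu(a,\cdot)=-a\cdot m_0$. Therefore
$$U_a=G_a|_{B_n}-n^2\mu(a,\cdot)+a\cdot Q$$
lies in $T_n$. The Moyal Jacobi identity says that the cochain $a\mapsto\mu(a,\cdot)$ has coboundary $\Omega$. Hence, on short pairs,
$$\delta U+n^2\Omega+\Theta=0.\tag{9}$$

### 5.4. Comparing distant planes

We show that, for large $n$, the term $\Theta$ can be made independent of $n$ up to an error of degree less than $-4$.

**Step 1: confine $c$ to finitely many planes.** By the Jacobi identity, $c$ is a 2-cocycle of $\mathfrak g$ with values in $K$. In the corresponding extension of $\mathfrak g$, lift a finite set of generators. The finitely many defining relations take values in some $F_{N_0}$, so the extension splits modulo $F_{N_0}$. A gauge change moving the $x_a$ alters $c$ by an arbitrary coboundary. We may therefore assume
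$$c(a,b)\in F_{N_0}\quad\text{for all }a,b\in\mathfrak g.\tag{10}$$

From now on, $y$ ranges over the coordinates of the first $N_0$ planes. Choose $N_1\ge N_0$ such that $F_{N_1}$ contains $\beta(x_a,y)$ for $a\in\mathfrak g_1$, and $c'(a,b)$ for short pairs.

**Step 2: copy one solution to all distant planes.** Put $n_0=N_1+1$. Let $S$ be the finite set consisting of the $x_e$ of weight at most $\ell$ and the variables occurring in $c(a,b)$ for short pairs. Let $\Sigma$ be the finite set of variables, other than $p_{n_0}$ and $q_{n_0}$, that occur in $Y^{n_0}(u)$ for $u\in S$. Choose $N_2\ge n_0$ such that $F_{N_2}$ contains $\Sigma$ and all $\beta(x_a,w)$ with $a\in\mathfrak g_{\le\ell}$ and $w\in\Sigma$.

For $n>N_2$, let $\sigma$ exchange planes $n_0$ and $n$, and put
$$\bar Y^n(u)=\sigma Y^{n_0}(u)\qquad(u\in F_{N_0}).$$
The permutation $\sigma$ commutes with $D_a$ and with $\{y,\cdot\}$. It sends $H^{n_0}(u)$ to $H^n(u)$ for $u\in F_{N_1}$. Hence $\bar Y^n$ satisfies (6), and satisfies (7) for $a\in\mathfrak g_1$, with the same right sides as $Y^n$.

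Define $\bar\Theta^n$ on short pairs by (8), replacing $Y$ by $\bar Y^n$ and $E_a$ by
$$\bar E_a=\sum_{w\in\Sigma}\beta(x_a,w)\,\partial_w+\bar Y^n(x_a).$$
By construction, for $n,n'>N_2$, exchanging planes $n$ and $n'$ sends $\bar\Theta^{n'}$ to $\bar\Theta^n$. We keep all barred objects fixed from now on.

**Step 3: approximate by a gauge change.** Fix $n>N_2$ and put $\eta=Y^n-\bar Y^n$ on $F_{N_0}$. By (6), $a\mapsto\eta(x_a)$ is a cocycle. Given $M>0$, take $N'$ and $Z$ from Lemma 6(b), and make the gauge change $\exp(\hbar Z)$.

This adds $a\cdot Z$ to $Y(x_a)$. It leaves $\beta(w,w')$ unchanged when $w,w'$ are variables outside the $n$-th plane. By (10), it also leaves $c'$ unchanged. So the right sides of (6) and (7) are unchanged, and the new $\eta$ satisfies
$$\deg\eta(x_a)\le\operatorname{wt}a-M.$$

For $a\in\mathfrak g_1$, equation (7) gives
$$a\cdot\eta(y)=\eta(D_ay)+\{y,\eta(x_a)\}.$$
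Let $d=\max_y\deg\eta(y)$. The right side has degree at most $\max(d,1-M)$. By Lemma 6(a), $d\le-M$. Consequently $\deg\eta(c(a,b))\le O(1)-M$ for short pairs. Here and below, $O(1)$ denotes a bound independent of $M$.

Next, for $a\in\mathfrak g_{\le\ell}$, the derivation $E_a$ raises the degree of elements of $F_{N'}$ by at most $O(1)$. By the chain rule, it suffices to bound its values on the variables:

* Every $E_a(x_e)=c(a,e)$ has degree at most zero, by (10).
* Its values on the finitely many plane coordinates of $F_{N'}$ other than $p_n,q_n$ do not depend on $M$.
* Its values on $p_n,q_n$ are the coefficients of $\bar Y(x_a)+\eta(x_a)$, whose degrees are bounded above.

On the coefficients of $\bar Y(x_b)$, the difference $E_a-\bar E_a$ acts as $\eta(x_a)$. Hence
$$E_aY(x_b)-\bar E_a\bar Y(x_b)=E_a\eta(x_b)+(E_a-\bar E_a)\bar Y(x_b)$$
has degree at most $O(1)-M$. Together these estimates give $\deg(\Theta-\bar\Theta^n)\le O(1)-M$.

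Take $M$ large and use (9). We obtain a cochain $U^n:\mathfrak g_{\le\ell}\to T_n$ with
$$\deg\bigl(\delta U^n+n^2\Omega+\bar\Theta^n\bigr)<-4.\tag{11}$$

**Step 4: the contradiction.** Carry out Step 3 for two different integers $n,n'>N_2$, each time starting from the structure fixed in Step 1. Exchange the two planes in (11) for $n'$, and subtract the result from (11) for $n$. The terms $\bar\Theta$ cancel, leaving a cochain $U$ with
$$\deg\bigl(\delta U+(n^2-n'^2)\Omega\bigr)<-4.$$
Lemma 6(c) gives $n^2=n'^2$ in $k$. This is impossible in characteristic zero, and Theorem C follows. ∎
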